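\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dn}[1]{\lfloor #1\rfloor_h}
\newcommand{\up}[1]{\lceil #1\rceil_h}

\title{Optimal-Cost Broadcast Scheduling with $(1+\eps)$ Speed\\ via Decoupling Across Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

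\begin{document}
\maketitle

\begin{abstract}
In broadcast scheduling, a server transmits one page per time slot, and each transmission satisfies all waiting requests for that page. Minimizing the total flow time is NP-hard \cite{EH02} and is hard to approximate within any constant factor \cite{BCKL14}. Since the work of Kalyanasundaram, Pruhs and Velauthapillai \cite{KPV00}, a basic question has been how much extra speed an efficient algorithm needs to compete with the optimum.

Two bounds have stood for twenty years. Gandhi, Khuller, Parthasarathy and Srinivasan \cite{GKPS06} match the optimal cost using speed $2$. Bansal, Charikar, Khanna and Naor \cite{BCKN05} use speed $1+\eps$, that is, one extra transmission every $1/\eps$ slots, and obtain an $O(1/\eps)$-approximation.

We show that speed $1+\eps$ suffices to match the optimal cost, for every $\eps>0$. The algorithm is deterministic and runs in time $f(\eps)$ times a fixed polynomial in the input size. The result extends to arbitrary weights and to the $\ell_q$ norm of flow time for every fixed integer $q$.

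We round a linear program that is locally integral. Time is cut into segments whose choices are decoupled from one another, so that a discrepancy argument bounds the resulting delays independently of the input size. When the segment length is chosen at random, each request loses only a small fraction of the \emph{spread} of its fractional completion time, and the extra speed recovers this loss.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Broadcast scheduling models a server that answers requests over a shared channel, so that one transmission can serve many clients. Formally, there are $n$ pages of unit size and a set of requests, all known in advance. Request $i$ asks for a page $p_i$, has an integer release time $r_i\ge 0$, and has a weight $w_i\ge0$. A \emph{unit-speed schedule} transmits at most one page in each slot $t=1,2,\ldots$. The completion time $C_i$ is the first slot $t>r_i$ in which $p_i$ is transmitted, and $F_i=C_i-r_i$ is the \emph{flow time}, or response time. The goal is to minimize $\sum_i w_iF_i$.

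Erlebach and Hall \cite{EH02} proved that the problem is NP-hard; see also \cite{CEGK08}. An $O(\sqrt n)$-approximation was given in \cite{BCKN05}, and an $O(\log^2 n/\log\log n)$-approximation in \cite{BCS08}. Bansal, Charikar, Krishnaswamy and Li \cite{BCKL14} connected the problem to the discrepancy of permutations. They obtained an $\widetilde O(\log^{1.5}n)$-approximation, an $\Omega(\log n)$ integrality gap for the natural linear program (LP), and, under a standard complexity assumption, hardness of approximation within $\log^{1/2-\delta}n$ for every $\delta>0$.

\smallskip
\noindent\textbf{Extra Speed.}
Much of the work on this problem gives the algorithm a faster server and compares it with the best unit-speed schedule. For an integer $s$, an $s$-speed schedule may transmit $s$ pages in each slot. For $\eps=1/k$ with $k$ a positive integer, a \emph{$(1+\eps)$-speed schedule} may transmit two pages in each slot divisible by $k$, and one page in every other slot.

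Kalyanasundaram, Pruhs and Velauthapillai \cite{KPV00} gave the first $O(1)$-speed $O(1)$-approximation. The speed needed to match the optimal cost, i.e., to obtain a $1$-approximation, was then shown to be at most $6$ \cite{EH02}, at most $4$ \cite{GKKW04}, and finally at most $2$ by the dependent rounding method of Gandhi, Khuller, Parthasarathy and Srinivasan \cite{GKPS06}. For speeds close to $1$, Bansal, Charikar, Khanna and Naor \cite{BCKN05} gave a $(1+\eps)$-speed $O(1/\eps)$-approximation.

This leaves open the least speed at which the optimum can be matched in polynomial time. To our knowledge, it was not even known whether speed $1+\eps$ allows an approximation ratio that is bounded independently of $\eps$.

\subsection{Our Results}

We show that every fixed speed above $1$ is enough. Throughout, $1/\eps$ is an integer that is at least $2$, and $|\mathcal I|$ denotes the encoding length of the instance.

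\begin{theorem}[Optimal flow time with $(1+\eps)$ speed]\label{thm:main}
There is a deterministic algorithm that finds a $(1+\eps)$-speed schedule whose total weighted flow time is at most that of every unit-speed schedule. Its running time is $f(\eps)\cdot\poly(|\mathcal I|)$, where the polynomial does not depend on $\eps$.
\end{theorem}

The extra speed cannot be dropped, by the hardness results above. Unless $\mathsf P=\mathsf{NP}$, the function $f$ cannot be a polynomial in $1/\eps$ either. Indeed, any schedule can be compacted after the last release time so that it ends by slot $\max_i r_i+n$, so extra transmissions are useless once $1/\eps$ exceeds this number. For the same reason, the integrality gap of \cite{BCKL14} shows that an analysis against the natural LP cannot give any ratio that stays bounded as $\eps\to0$.

Theorem~\ref{thm:main} is the case $q=1$ of the following statement.

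\begin{theorem}[$\ell_q$ norms of flow time]\label{thm:lq}
For every integer $q\ge1$, there is a deterministic algorithm that finds a $(1+\eps)$-speed schedule whose cost $\sum_i w_iF_i^q$ is at most that of every unit-speed schedule. Its running time is $2^{2^{(1/\eps)^{O(q)}}}\cdot\poly(|\mathcal I|)$.
\end{theorem}

Extra speed can also be modeled in continuous time. There, a transmission occupies the channel for $1/(1+\eps)$ time units without interruption, and upon finishing it satisfies the requests released no later than its start. In this model we obtain an approximation scheme.

\begin{corollary}[Continuous time]\label{cor:cont}
Fix $\eps$ and $q$. In the continuous-time model with integer release times, there is a polynomial-time $(1+\eps)$-speed $(1+\eps)$-approximation for $(\sum_i w_iF_i^q)^{1/q}$.
\end{corollary}

\subsection{Our Approach in a Nutshell}

Our LP gives each request a distribution $\mu_i$ of completion times, and gives each short time interval a distribution over true schedules of that interval. We cut time into segments of length $W$. If the LP almost surely transmits a page in a segment, we take the timing of that page from the segment's local schedule. All other transmissions are replaced by \emph{tokens}, which are sent when there is room.

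We organize the random choices into decoupled groups, each responsible for only $O(W/\eps)$ transmissions. The Beck--Fiala method then selects one outcome per group so that no token waits longer than $W\cdot\poly(1/\eps)$. Consequently, a request loses little if $\mu_i$ is concentrated on a scale much smaller than $W$, and it also loses little, relative to the spread of $\mu_i$, if that scale is much larger than $W$. For a random $W$, the expected loss is an arbitrarily small fraction of the spread. Finally, a sparse independent sample from the LP, transmitted using the extra speed, gains an $\Omega(\eps)$ fraction of the spread.

\smallskip
\noindent\textbf{Roadmap.}
Section~\ref{sec:overview} explains the ideas informally. Section~\ref{sec:framework} sets up the LP and the decomposition of time. Section~\ref{sec:rounding} describes the rounding, and Section~\ref{sec:analysis} analyzes its cost and proves Theorem~\ref{thm:lq}. Section~\ref{sec:conclusion} lists some questions. The appendices show how to solve the LP and prove Corollary~\ref{cor:cont}.

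\subsection{Further Related Work}

\noindent\textbf{Rounding Techniques.}
Several of our ingredients come from earlier work. Transmitting a page whenever its cumulative LP mass crosses a randomly shifted integer is the rounding of \cite{BCKN05}. Bansal, Coppersmith and Sviridenko \cite{BCS08} split the mass of each page into blocks and choose the shifts by iterated rounding, and \cite{BCKL14} builds on this. The closest precedent for our relaxation is the work of Im and Sviridenko \cite{IS13} on throughput maximization, which combines configurations on short intervals with the natural LP for requests with long windows. The averaging over offsets and scales is a form of the shifting technique \cite{Bak94,HM85}. The discrepancy lemma that we use goes back to \cite{BF81,KLR87}.

\smallskip
\noindent\textbf{Other Objectives and Models.}
For the maximum flow time, Im and Sviridenko \cite{IS13} gave an approximation scheme without extra speed. Throughput maximization with extra speed was studied in \cite{CGI10}. In the online setting, $(1+\eps)$-speed algorithms whose competitive ratios depend on $\eps$ are known for the total flow time \cite{IM10,BKN10} and for its $\ell_q$ norms \cite{EIM11}. Kenyon, Schabanel and Young \cite{KSY00} gave an approximation scheme for the push-based model, in which requests arrive at stationary rates.

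\section{Overview of Our Approach}\label{sec:overview}

In this section we take $q=1$ and ignore constants.

\subsection{Random Shifts and the $O(1/\eps)$ Bound}

The natural LP transmits a fraction of each page in each slot. Suppose that we pick a uniform $U\in(0,1]$ for each page and transmit the page when its cumulative mass reaches $U,U+1,U+2,\ldots$. Then the expected flow time of every request is at most its LP cost. However, several pages may land in the same slot. With independent shifts and speed $1+\eps$, resolving these conflicts by a queue adds $O(1/\eps)$ to each expected flow time \cite{BCKN05}. This is too much for requests whose LP cost is a small constant.

\subsection{Local Schedules and Their Long-Range Effects}

To serve such requests on time, we let the LP choose a distribution over true schedules for each segment of $W$ slots. Sampling these schedules independently does not work. If a page appears with probability $1/2$ in each of two segments, the LP considers an earlier request for it to be fully served, while independent sampling misses the request with probability $1/4$.

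We therefore rely on the local schedule only at \emph{anchors}. These are mainly the page--segment pairs for which the LP transmits the page with probability close to $1$. In the rare event that the page is missing, we add a transmission. Between two anchors of a page we use a random shift, coupled to the local schedule at the first anchor: the earlier the last local transmission, the sooner the next one comes. Since every anchor is certain to serve all requests from earlier segments, no dependence needs to pass through an anchor.

The price is that the shifts of up to $O(W)$ pages are tied to one local schedule. The delays therefore grow to $W\cdot\poly(1/\eps)$, which exceeds the range on which the LP is locally integral. Increasing $W$ only moves this difficulty to a different scale, so we choose the scale at random.

\subsection{Charging the Loss to the Spread}

To match the optimum exactly, each loss must be offset by a gain. Extra speed need not reduce a flow time by any fixed fraction, so we compare both with a different quantity. Let $C,C'$ be independent samples from $\mu_i$, and call $\E|C-C'|$ the spread.

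\smallskip
\noindent\textbf{The Gain.}
If an $\eps$ fraction of an independent sample from the LP is transmitted as well, then request $i$ completes at $\min(C,C')$ instead of $C$ with probability about $\eps$. This saves about $\eps\,\E|C-C'|$.

\smallskip
\noindent\textbf{The Loss.}
Let $m$ be a median of $\mu_i$, and consider mass at distance $x$ from $m$. We arrange that this mass causes no loss if it lies in the same segment as $m$, and a loss of at most $\poly(1/\eps)\cdot\min(x,W)$ otherwise. For this purpose each local schedule extends slightly beyond both ends of its segment, and the two margins are replayed using extra transmissions, nearest slots first. A random offset separates the mass from $m$ with probability at most $\min(1,x/W)$. Since
\[
\sum_{W=1,2,4,\ldots}\min(x,W)\cdot\min(1,x/W)=O(x),
\]
averaging over $\poly(1/\eps)$ scales makes the loss smaller than the gain.

\section{Preliminaries and Our Framework}\label{sec:framework}

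\noindent\textbf{Notation.}
Intervals of time are sets of integers, $[T]=\{1,\ldots,T\}$, and $a_+=\max(a,0)$. Let $\OPT$ be the least cost $\sum_iw_iF_i^q$ of a unit-speed schedule. Put $T=\max_i r_i+n$. Some optimal schedule finishes by slot $T$, and we may assume that $T$ is polynomial in $|\mathcal I|$ and $k=1/\eps$.\footnote{If there is a gap longer than $n+k$ before the first release time or between two consecutive ones, shorten it by a multiple of $k$ to a length in $(n,n+k]$. Within such a gap, any schedule can be compacted to serve all waiting requests in the first $n$ slots, without delaying any request. Schedules therefore transfer between the two instances, at either speed, with no increase in cost.} For $t\ge r_i$ let
\[
g_i(t)=w_i(t-r_i)^q,\qquad c_i(t)=g_i(t+1)-g_i(t).
\]
The cost of request $i$ is then $g_i(C_i)=\sum_{t\ge r_i}c_i(t)\mathbf 1[C_i>t]$.

We use the following constants, which depend only on $k$ and $q$:
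\begin{equation}\label{eq:params}
h=4k,\quad K=12h,\quad L=2K^2,\quad \lambda=h(2h+3)L,\quad B=2Kq(3\lambda)^q,\quad S=32h^2B.
\end{equation}
The \emph{scales} are the numbers $K2^s$ for $s\in[S]$, and $W_{\max}=K2^S$. We write $\dn t$ and $\up t$ for $t$ rounded down and up to a multiple of $h$. A computation is \emph{efficient} if it is deterministic and takes time $2^{O(W_{\max}\log W_{\max})}\poly(|\mathcal I|)$. As $S=k^{O(q)}$, this is within the bound of Theorem~\ref{thm:lq}.

\subsection{A Locally Integral LP}

A \emph{configuration} of an interval $N$ is a map $\sigma$ that assigns to each slot of $N$ a page or the symbol ``idle''. Our LP has a probability distribution $\mu_i$ on $(r_i,T]$ for every request $i$. It also has a probability distribution $\nu_N$ on the configurations of $N$ for every interval $N\subseteq[T]$ with $|N|\le2W_{\max}$. The LP is
\begin{align}
\text{minimize}\quad&\sum_i\LP_i,\qquad\text{where }\LP_i=\sum_s\mu_i(s)g_i(s),\notag\\
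\text{subject to}\quad&\mu_i(Q)\le\Pr_{\sigma\sim\nu_N}[\,p_i\in\sigma(Q)\,]\qquad\text{for all $i$, all $N$, and all $Q\subseteq N$.}\label{eq:lp}
\end{align}
An optimal schedule gives a feasible solution, in which $\mu_i$ is concentrated on $C_i$ and $\nu_N$ on the restriction of the schedule to $N$. Hence an optimal LP solution satisfies $\sum_i\LP_i\le\OPT$.

\begin{lemma}[Solving the LP]\label{lem:solve}
An optimal solution, with the support of each $\nu_N$ listed explicitly, can be computed efficiently.
\end{lemma}

The proof is in Appendix~\ref{app:lp}. We fix such a solution and write $u_i(t)=\mu_i(\{s:s>t\})$ for $t\in\Z$. Thus $\LP_i=\sum_{t\ge r_i}c_i(t)u_i(t)$.

\subsection{Lanes and Segments}\label{sec:segments}

A \emph{position} is an opportunity to transmit one page. Every slot has one \emph{regular} position, and every slot divisible by $k$ also has an \emph{extra} position. For $a\in\{0,1,2,3\}$, \emph{lane $a$} consists of the extra positions at times congruent to $ak$ modulo $h$. Lanes $1$ and $2$ will replay the margins of local schedules, lane $3$ will absorb overflow, and lane $0$ will provide the gain.

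Fix a scale $W$ and an offset $\theta\in\{0,h,2h,\ldots,W-h\}$. Define
\[
t_j=jW-\theta\quad(j\ge0),\qquad E=W/h,\qquad D=(2h+3)LW=\lambda E.
\]
Let $J$ be the least index with $t_J\ge T$. For $0\le j<J$, \emph{segment $j$} is the interval $I_j=(t_j,t_{j+1}]$, and its \emph{neighborhood} is
\[
N_j=(t_j-E,\;t_{j+1}+E]\cap[T].
\]
Note that $|N_j|\le2W$. For a request $i$, let $j(i)$ be the index with $t_{j(i)}\le r_i<t_{j(i)+1}$.

Segment $j$ owns one position for each $s\in N_j$. The time of that position is
\[
\phi_j(s)=\begin{cases}
s&\text{if }s\in I_j\quad\text{(a regular position)},\\
t_j+(d-1)h+k&\text{if }s=t_j+1-d,\ d\in[E]\quad\text{(lane 1)},\\
t_{j+1}+(d-1)h+2k&\text{if }s=t_{j+1}+d,\ d\in[E]\quad\text{(lane 2)}.
\end{cases}
\]
The regular and lane-$1$ positions of segment $j$ lie in $(t_j,t_{j+1}]$, and its lane-$2$ positions lie in $(t_{j+1},t_{j+2}]$. So no position is owned twice. Moreover,
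\begin{equation}\label{eq:phi}
t_j<\phi_j(s)\le t_j+2W\qquad\text{and}\qquad s\le\phi_j(s)\le s+2h\cdot\dist(s,I_j).
\end{equation}

Let $z_{p,j}$ be the probability that page $p$ appears in a configuration drawn from $\nu_{N_j}$. Counting slots and using \eqref{eq:lp}, we have
\begin{equation}\label{eq:z}
\sum_pz_{p,j}\le2W\qquad\text{and}\qquad\mu_i(I_j)\le\mu_i(N_j)\le z_{p_i,j}.
\end{equation}

\subsection{A Discrepancy Lemma}

We need the following standard form of the Beck--Fiala argument \cite{BF81,KLR87}. We include a proof, which follows the counting in \cite{KLS12}.

\begin{fact}\label{fact:bf}
Suppose that each of finitely many groups has a finite set of options and a probability distribution on that set. Each option $o$ has a cost and a nonnegative load vector $a_o$ with $\|a_o\|_1\le\Delta$. One can choose in polynomial time one option of positive probability from each group such that the total cost is at most its expectation, and each coordinate of the total load is at most its expectation plus $\Delta$.
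\end{fact}

\begin{proof}
Take a variable $x_o\ge0$ for each option of positive probability. Require the variables of each group to sum to $1$, and each coordinate of the load to be at most its original expectation. Compute a vertex of minimum cost and permanently fix the integral variables. Suppose that $v>0$ variables are fractional, that they lie in $G$ groups, and that $R$ load constraints remain. Then $2G\le v\le G+R$, so $R\ge1$. Also
\[
\sum_{o\text{ fractional}}(1-x_o)\|a_o\|_1\le\Delta(v-G)\le\Delta R.
\]
Hence some remaining coordinate would grow by at most $\Delta$ even if all fractional variables became $1$. Delete its constraint and repeat. The cost never increases, and the process ends with an integral solution.
\end{proof}

\section{Rounding at One Scale}\label{sec:rounding}

Throughout this section, $W$ and $\theta$ are fixed and lane $0$ is not used.

\subsection{Anchors}

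We designate some pairs $(p,j)$ as \emph{anchors}. A \emph{run} of page $p$ is a maximal set of consecutive indices $j$ for which $(p,j)$ is not an anchor. Its \emph{mass} is the sum of $z_{p,j}$ over these indices.

\begin{lemma}[Choosing anchors]\label{lem:anchors}
One can efficiently choose the anchors so that:
\begin{enumerate}
\item[(a)] every pair with $z_{p,j}\ge1-1/K$ is an anchor;
\item[(b)] every run has mass less than $2K$;
\item[(c)] for every $j$, there are at most $5W$ anchors $(p,j)$, and the sum of $1-z_{p,j}$ over them is at most $6W/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take the pairs in (a). By \eqref{eq:z} there are at most $4W$ of them in each segment, and they contribute at most $4W/K$ to the sum in (c).

Next, for each page $p$, lay real intervals of lengths $z_{p,0},z_{p,1},\ldots,z_{p,J-1}$ end to end starting at $0$. Call each real interval $[aK,(a+1)K]$, $a\in\Z_{\ge0}$, that they cover completely a \emph{block} of $p$. Assign each block fractionally to the segments, in proportion to its overlap with their intervals. By \eqref{eq:z}, each segment receives a total of at most $2W/K$, which is an integer. By the integrality of bipartite flows, we can assign each block to a single segment that overlaps it in positive length, with at most $2W/K$ blocks per segment. If a block of $p$ is assigned to $j$, make $(p,j)$ an anchor.

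This adds at most $2W/K$ anchors per segment, which proves (c). A run of mass at least $2K$ would cover a block, and hence contain an anchor. This proves (b).
\end{proof}

\subsection{Groups and Tokens}

A \emph{token} $(p,l)$ is an obligation to transmit $p$ at some time in $(t_{l+1},t_l+D]$.

\smallskip
\noindent\textbf{Rounding a Run.}
Consider a run $\{j+1,\ldots,j'\}$ of page $p$, and write $Z_l=z_{p,j+1}+\cdots+z_{p,l}$, with $Z_j=0$. To \emph{round the run with shift} $U\in(0,1]$ means to issue the token $(p,l)$ for each $l$ in the run such that the real interval $(Z_{l-1},Z_l]$ meets $U+\Z_{\ge0}$. This issues at most $2K$ tokens. If $U$ is uniform, then for $l\le l'$ in the run,
\begin{equation}\label{eq:shift}
\Pr[\text{some token }(p,l''),\ l\le l''\le l',\text{ is issued}]=\min(1,\,z_{p,l}+\cdots+z_{p,l'}).
\end{equation}

We now define one \emph{group} for each page and one for each segment. Each group is a random experiment whose outcome is a set of transmissions and tokens.

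\smallskip
\noindent\textbf{The Group of Page $p$.}
If $p$ has a run containing the index $0$, round it with a uniform shift.

\smallskip
\noindent\textbf{The Group of Segment $j$.}
Draw $\sigma\sim\nu_{N_j}$ and an independent uniform $V\in(0,1]$. For each anchor $(p,j)$, do the following.
\begin{enumerate}
\item For each $s\in N_j$ with $\sigma(s)=p$, transmit $p$ in the position that segment $j$ owns for $s$. If there is no such $s$, issue the token $(p,j)$.
\item Let $\tau_p(\sigma)=\max\{\phi_j(s):\sigma(s)=p\}$, where $\max\emptyset=-\infty$. With $\sigma'$ denoting an independent sample from $\nu_{N_j}$, set
\[
U_p=\Pr_{\sigma'}[\tau_p(\sigma')<\tau_p(\sigma)]+V\cdot\Pr_{\sigma'}[\tau_p(\sigma')=\tau_p(\sigma)].
\]
If $p$ has a run starting at $j+1$, round it with shift $U_p$.
\end{enumerate}
The variable $U_p$ is uniform on $(0,1]$, and for every $r$,
\begin{equation}\label{eq:quantile}
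\tau_p(\sigma)\le r\quad\Longleftrightarrow\quad U_p\le\Pr_{\sigma'}[\tau_p(\sigma')\le r].
\end{equation}
We call the transmissions in Step~1 \emph{direct}. An owned position that carries no direct transmission is \emph{free}.

For a fixed $\sigma$, the tokens change only when some $U_p$ passes the fractional part of some $Z_l$. This happens for at most $5WJ$ values of $V$. The same argument applies to the group of a page. So all outcomes of positive probability, and their probabilities, can be listed efficiently.

\subsection{Making Room for the Tokens}

For $a\ge0$, \emph{epoch $a$} consists of the segments $j$ with $aL\le j<(a+1)L$; late epochs may be incomplete or empty. Let $M=LW$. Given an outcome for every group, the \emph{load} of an epoch is the number of direct transmissions made by its segments, plus the number of tokens $(p,l)$ with $l$ in the epoch. Let $P_a\le2M$ be the number of positions owned by the segments of epoch $a$.

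\begin{lemma}[Bounding the load]\label{lem:load}
The expected load of epoch $a$ is at most $P_a+M/(2h)$. Each outcome of a single group contributes at most $M/(2h)$ to the loads of all epochs together.
\end{lemma}

\begin{proof}
Fix a segment $j$, and let $\zeta$ be the sum of $z_{p,j}$ over the pages $p$ for which $(p,j)$ is not an anchor. Each such page that appears in $\sigma$ leaves a position free. So the expected number of direct transmissions is at most $|N_j|-\zeta$. By \eqref{eq:shift}, the runs issue $\zeta$ tokens with index $j$ in expectation. By Lemma~\ref{lem:anchors}(c), Step~1 issues at most $6W/K=W/(2h)$ tokens in expectation. Summing over the segments of the epoch gives the first claim.

A single group makes at most $2W$ direct transmissions and issues at most $5W(1+2K)$ tokens. The total is at most $12KW=M/(2h)$.
\end{proof}

\begin{lemma}[Scheduling the tokens]\label{lem:hall}
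If every epoch $a$ has load at most $P_a+M/h$, then all tokens can be fulfilled using only free positions and lane $3$. Such an assignment can be found efficiently.
\end{lemma}

\begin{proof}
Let $f_a\le2M$ be the number of free positions owned by the segments of epoch $a$. By assumption, epoch $a$ has at most $f_a+M/h$ tokens. For $a\ge1$, let the \emph{supply} of epoch $a$ consist of these free positions and the $M/h$ lane-$3$ positions in $(t_{aL},t_{(a+1)L}]$. By \eqref{eq:phi}, the supply lies in the time interval $(t_{aL},t_{(a+1)L}+W]$.

Allow a token $(p,l)$ of epoch $a$ to use the supply of epochs $a+1,\ldots,a+2h+1$. Every such position is later than $t_{(a+1)L}\ge t_{l+1}$. It is also no later than $t_{aL}+(2h+2)M+W\le t_l+D$. So it fulfills the token.

The allowed epochs form intervals of equal length. It therefore suffices to verify Hall's condition for the set of all tokens in consecutive epochs $a,\ldots,a'$. Their number is at most
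\[
\sum_{b=a}^{a'}\Big(f_b+\frac Mh\Big)\le\sum_{b=a+1}^{a'}f_b+(a'-a+2h+1)\frac Mh,
\]
where we used $f_a\le2M$. The right side is at most the supply of epochs $a+1,\ldots,a'+2h+1$. A maximum bipartite matching gives the assignment.
\end{proof}

\subsection{Certificates}

Whether a request has been served may depend on many groups. To apply Fact~\ref{fact:bf}, we use sufficient conditions that each depend on one group.

\begin{definition}[Certificates]\label{def:cert}
Let $t\ge r_i$. An outcome of a group \emph{certifies} the pair $(i,t)$ if at least one of the following holds:
\begin{enumerate}
\item[(i)] it transmits $p_i$ directly at a time in $(r_i,t]$;
\item[(ii)] it issues a token $(p_i,l)$ with $l\ge j(i)$ and $t_l+D\le t$;
\item[(iii)] there is an anchor $(p_i,l)$ with $l>j(i)$ and $t_l+D\le t$.
\end{enumerate}
Let $\pi_i(t)$ be the minimum, over all groups, of the probability that the group does not certify $(i,t)$.
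\end{definition}

If all tokens are fulfilled, then each of these conditions implies $C_i\le t$. For (ii), this is because $t_{l+1}>r_i$. For (iii), Step~1 and \eqref{eq:phi} guarantee a transmission of $p_i$ in $(t_l,t_l+D]$ in every outcome of segment $l$, and $t_l>r_i$.

The next lemma gives one bound that is useful on large scales and one that is useful on small scales.

\begin{lemma}[Two bounds on $\pi_i$]\label{lem:two}
For every request $i$ and every $t\ge r_i$:
\begin{enumerate}
\item[(a)] $\pi_i(t)\le u_i(t-D)$;
\item[(b)] if $\mu_i(N_l)\ge1-1/K$, then $\pi_i(t)\le1-\mu_i(\{s\in N_l:\phi_l(s)\le t\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p_i$ and $j=j(i)$.

(a) If $t<t_j+D$, then $u_i(t-D)=1$. Otherwise let $l\ge j$ be the largest index below $J$ with $t_l+D\le t$. Either $t_{l+1}>t-D$, or $l=J-1$ and $u_i(t_{l+1})=0$. So it suffices to show that $\pi_i(t)\le u_i(t_{l+1})$. We may assume that none of $(p,j+1),\ldots,(p,l)$ is an anchor, since otherwise $\pi_i(t)=0$ by (iii).

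Suppose that $(p,j)$ is not an anchor. Then $j,\ldots,l$ lie in one run. By \eqref{eq:shift} and \eqref{eq:z}, the group that rounds this run fails to satisfy (ii) with probability
\[
(1-z_{p,j}-\cdots-z_{p,l})_+\le1-\mu_i(I_j)-\cdots-\mu_i(I_l)=u_i(t_{l+1}).
\]

Suppose instead that $(p,j)$ is an anchor, and consider the group of segment $j$. Let $\rho=\Pr[\tau_p(\sigma)\le r_i]$. Constraint \eqref{eq:lp} with $Q=(r_i,t_{j+1}]\cap[T]$ gives $\rho\le1-\mu_i(I_j)$. All direct transmissions of this group occur by time $t_j+2W\le t$. So by \eqref{eq:quantile}, condition (i) fails only if $U_p\le\rho$. Condition (ii) fails only if $U_p>z_{p,j+1}+\cdots+z_{p,l}$. Both fail with probability at most
\[
(\rho-z_{p,j+1}-\cdots-z_{p,l})_+\le u_i(t_{l+1}).
\]

(b) By \eqref{eq:z} and Lemma~\ref{lem:anchors}(a), the pair $(p,l)$ is an anchor. Let $Q=\{s\in N_l:s>r_i,\ \phi_l(s)\le t\}$. If $p\in\sigma(Q)$, then the group of segment $l$ satisfies (i), because $\phi_l(s)\ge s$. By \eqref{eq:lp}, this has probability at least $\mu_i(Q)$. The claim follows since $\mu_i$ is supported on times after $r_i$.
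\end{proof}

\begin{proposition}[Rounding at one scale]\label{prop:round}
Let $\mathcal P$ be any set of pairs $(i,t)$ with $r_i\le t<T+D$. One can efficiently find a $(1+\eps)$-speed schedule that does not use lane $0$, completes every request by time $T+D$, and satisfies
\[
\sum_{(i,t)\in\mathcal P}c_i(t)\mathbf 1[C_i>t]\le\sum_{(i,t)\in\mathcal P}c_i(t)\pi_i(t).
\]
\end{proposition}

\begin{proof}
Assign each pair $(i,t)\in\mathcal P$ to a group that attains the minimum in the definition of $\pi_i(t)$. Let the cost of an outcome be the sum of $c_i(t)$ over the pairs that are assigned to its group and that it does not certify. The expected total cost is the right side of the claimed inequality.

Apply Fact~\ref{fact:bf} with the outcomes as options and one load coordinate per epoch. By Lemma~\ref{lem:load}, we may take $\Delta=M/(2h)$, and the chosen outcomes give each epoch $a$ a load of at most $P_a+M/h$. Lemma~\ref{lem:hall} then fulfills all tokens. Every certified pair has $C_i\le t$, which proves the inequality. Finally, $\pi_i(T+D)=0$ by Lemma~\ref{lem:two}(a). Since the chosen outcomes have positive probability, one of them certifies $(i,T+D)$.
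\end{proof}

\section{Matching the Optimal Cost}\label{sec:analysis}

\subsection{Algorithm}

We first describe a random way to fill lane $0$. Independently for each positive multiple $x$ of $h$ with $x<T+h$, choose $s$ uniformly from $(x-h,x]$. If $s\le T$, draw $\sigma\sim\nu_{\{s\}}$ and transmit $\sigma(s)$ in lane $0$ at time $x$. Given the contents of lane $0$, let $\mathcal P$ be the set of pairs $(i,t)$ with $r_i\le t<T+D$ such that lane $0$ does not transmit $p_i$ during $(r_i,t]$.

The algorithm solves the LP once. For every scale $W$ and every offset $\theta$, it then does the following.
\begin{enumerate}
\item Compute the anchors, the outcomes of the groups, and the numbers $\pi_i(t)$.
\item Fix the contents of lane $0$ so that $\sum_{(i,t)\in\mathcal P}c_i(t)\pi_i(t)$ is at most its expectation. The method of conditional expectations does this efficiently, since $\Pr[(i,t)\in\mathcal P]$ is a product over independent positions.
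\item Fill the remaining positions by applying Proposition~\ref{prop:round} to $\mathcal P$.
\end{enumerate}
It outputs the cheapest schedule found. There are at most $SW_{\max}$ choices of $(W,\theta)$, so the algorithm is efficient.

\subsection{Analysis}

For each request, define
\[
\Loss_i=\sum_{t\ge r_i}c_i(t)\big(\pi_i(t)-u_i(t)\big)_+,\qquad
\Gamma_i=\sum_{t\ge r_i}c_i(t)\,u_i(t)\big(1-u_i(\dn t)\big).
\]
The quantity $\Gamma_i$ is the formal version of the spread, and it does not depend on $(W,\theta)$. We will show that lane $0$ gains $\Gamma_i/(2h)$, and that the average of $\Loss_i$ over $(W,\theta)$ is no larger than this.

\subsubsection{The Gain from Lane $0$}

\begin{lemma}[Gain]\label{lem:gain}
For each $(W,\theta)$, the schedule found has cost at most $\sum_i\big(\LP_i+\Loss_i-\Gamma_i/(2h)\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lp}, the random lane $0$ transmits $p_i$ at time $x$ with probability at least $\mu_i((x-h,x])/h$. This lower bound is zero unless $x>r_i$. Its sum over the multiples $x$ of $h$ in $(r_i,t]$ is $(1-u_i(\dn t))/h$. Using independence and $e^{-y}\le1-y/2$ for $y\in[0,1]$, we get
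\[
\Pr[(i,t)\in\mathcal P]\le\kappa_i(t):=1-\frac{1-u_i(\dn t)}{2h}.
\]
In the final schedule, $C_i>t\ge r_i$ is possible only for $(i,t)\in\mathcal P$. By Step~2 and Proposition~\ref{prop:round}, the cost is therefore at most $\sum_i\sum_{t\ge r_i}c_i(t)\pi_i(t)\kappa_i(t)$. Since $0\le\kappa_i(t)\le1$, we have $\pi_i(t)\kappa_i(t)\le u_i(t)\kappa_i(t)+(\pi_i(t)-u_i(t))_+$. Multiplying by $c_i(t)$ and summing gives the claim.
\end{proof}

\subsubsection{Bounding the Loss at One Scale}

We now fix a request and drop the subscript $i$. Let $m\in(r,T]$ be a median of $\mu$, so that $\mu(\{s\le m\})\ge1/2$ and $\mu(\{s\ge m\})\ge1/2$. We use the same $m$ for all $(W,\theta)$. For $s\in(r,T]$, define
\[
X(s)=\begin{cases}0&\text{if $s$ and $m$ lie in the same segment},\\ \min(|s-m|,W)&\text{otherwise},\end{cases}
\qquad Y(s)=\max(s,m)-r.
\]
Note that $X(s)\le Y(s)$. Put $\psi(s)=wX(s)Y(s)^{q-1}$ and $\Psi=\sum_s\mu(s)\psi(s)$.

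\begin{lemma}[Loss]\label{lem:loss}
For each $(W,\theta)$, we have $\Loss\le B\Psi$.
\end{lemma}

\begin{proof}
For a set $A$ of times, let $c(A)=\sum_{t\in A,\,t\ge r}c(t)$. Call $A$ \emph{cheap for $s$} if $|A|\le3\lambda X(s)$ and every $t\in A$ satisfies $t<\max(s,m)+2\lambda X(s)$. For such $t\ge r$ we have $c(t)\le qw(t+1-r)^{q-1}\le qw(3\lambda Y(s))^{q-1}$. Hence
\begin{equation}\label{eq:cheap}
c(A)\le q(3\lambda)^q\,\psi(s)\qquad\text{whenever $A$ is cheap for $s$.}
\end{equation}

Let $I_l$ be the segment containing $m$. Call $s\in(r,T]$ \emph{near} if $s\in N_l$, and \emph{far} otherwise. Let $\beta$ be the total $\mu$-mass of the far times. We will use
\begin{equation}\label{eq:far}
D=\lambda E\le\lambda X(s)\ \text{ for every far $s$},\qquad t_{l+1}+E\le m+D,\qquad W+2E\le D.
\end{equation}
Also, Lemma~\ref{lem:two}(a) gives
\begin{equation}\label{eq:crude}
\pi(t)-u(t)\le\mu(\{s:s\le t<s+D\}).
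\end{equation}

\smallskip
\noindent\emph{Case 1: $\beta>1/K$.}
By \eqref{eq:crude}, $\Loss\le\sum_s\mu(s)\,c([s,s+D))$. If $s$ is far, then $[s,s+D)$ is cheap for $s$ by \eqref{eq:far}. So the far times contribute at most $q(3\lambda)^q\Psi$.

If $s$ is near, then $s+D\le m+2D$, so $[s,s+D)$ is cheap for \emph{every} far time $s'$. Averaging \eqref{eq:cheap} over the far times with weights $\mu(s')/\beta$ gives $c([s,s+D))\le q(3\lambda)^q\Psi/\beta$. In total,
\[
\Loss\le(1+K)\,q(3\lambda)^q\Psi\le B\Psi.
\]

\smallskip
\noindent\emph{Case 2: $\beta\le1/K$.}
Let $R$ be the set of times $t$ with $t_l-E<t<t_{l+1}+E+D$. For $t\in R$ with $t\ge r$, Lemma~\ref{lem:two}(b) gives
\[
\pi(t)-u(t)\le\mu(\{s\text{ near}:s\le t<\phi_l(s)\})+\beta.
\]
For $t\notin R$ we use \eqref{eq:crude}. Only far times contribute to its right side, since $[s,s+D)\subseteq R$ for every near $s$. Together these bounds give $\Loss\le\sum_s\mu(s)\,c(A_s)$, where
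\[
A_s=\begin{cases}[s,\phi_l(s))&\text{if $s$ is near},\\ {[s,s+D)}\cup R&\text{if $s$ is far}.\end{cases}
\]
If $s$ is near, then $\dist(s,I_l)\le X(s)$, so \eqref{eq:phi} gives $\phi_l(s)-s\le2hX(s)\le\lambda X(s)$. If $s$ is far, then \eqref{eq:far} shows that $|A_s|\le3D\le3\lambda X(s)$ and that all elements of $A_s$ are smaller than $\max(s,m)+2D$. In both cases $A_s$ is cheap for $s$. So $\Loss\le q(3\lambda)^q\Psi\le B\Psi$.
\end{proof}

\subsubsection{Averaging over Scales}

\begin{lemma}[Average loss]\label{lem:average}
Choose $W$ uniformly among the $S$ scales, and then $\theta$ uniformly from $\{0,h,\ldots,W-h\}$. Then $\E[\Psi]\le16h\Gamma/S$.
\end{lemma}

\begin{proof}
For $s\in(r,T]$, let $s^-=\min(s,m)$, $s^+=\max(s,m)$, and $x(s)=(s^+-\up{s^-})_+$. We compare both $\Gamma$ and $\E[\Psi]$ with
\[
\Phi=\sum_s\mu(s)\,w\,x(s)\,Y(s)^{q-1}.
\]

\noindent\emph{A lower bound on $\Gamma$.}
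The condition $s\le\dn t$ is equivalent to $\up s\le t$. Expanding the definition of $\Gamma$ and summing over $t$ first, we obtain
\[
\Gamma=\sum_{s,s'}\mu(s)\mu(s')\big(g(s')-g(\up s)\big)_+.
\]
Keeping only the terms with $s<m\le s'$, or only those with $s\le m<s'$, gives respectively
\[
\Gamma\ge\frac12\sum_{s<m}\mu(s)\big(g(m)-g(\up s)\big)_+,\qquad
\Gamma\ge\frac12\sum_{s'>m}\mu(s')\big(g(s')-g(\up m)\big)_+.
\]
We add these and use $a^q-b^q\ge(a-b)a^{q-1}$ for $a\ge b\ge0$. Since $x(m)=0$, the result is $\Gamma\ge\Phi/4$.

\smallskip
\noindent\emph{An upper bound on $\E[\Psi]$.}
Fix $s$. The times $s$ and $m$ lie in different segments exactly when some $t_j$ lies in $[s^-,s^+)$. All $t_j$ are multiples of $h$, and this interval contains at most $x(s)$ multiples of $h$. In particular, $X(s)=0$ if $x(s)=0$.

Suppose that $x(s)\ge1$, and let $y=h\,x(s)$. Then $|s-m|\le x(s)+h-1\le y$. Given $W$, each positive multiple of $h$ is one of the $t_j$ with probability $h/W$. Therefore
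\[
\E[X(s)\mid W]\le\min(y,W)\cdot\min(1,y/W)=y\cdot\min(W/y,\,y/W).
\]
The scales form a geometric progression with ratio $2$, so the last minimum sums to at most $4$ over all scales. Hence $\E[X(s)]\le4h\,x(s)/S$. As $Y(s)$ does not depend on $(W,\theta)$, we conclude that $\E[\Psi]\le4h\Phi/S\le16h\Gamma/S$.
\end{proof}

\subsubsection{Putting Things Together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:lq}]
Choose $(W,\theta)$ as in Lemma~\ref{lem:average}. By Lemmas~\ref{lem:loss} and~\ref{lem:average} and the choice $S=32h^2B$, every request satisfies
\[
\E[\Loss_i]\le\frac{16hB}{S}\,\Gamma_i=\frac{\Gamma_i}{2h}.
\]
By Lemma~\ref{lem:gain}, the schedule found for $(W,\theta)$ has expected cost at most $\sum_i\LP_i\le\OPT$. The algorithm tries every $(W,\theta)$ and returns the cheapest schedule, so its output has cost at most $\OPT$. We have already seen that the algorithm is efficient. This proves Theorem~\ref{thm:lq}, and Theorem~\ref{thm:main} is the case $q=1$.
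\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

For unit-size pages, the optimal flow time can be matched in polynomial time at every fixed speed above $1$, while doing so at speed $1$ is NP-hard. Our running time is doubly exponential in a power of $1/\eps$, for two reasons.
\begin{enumerate}
\item[(a)] We average over $\poly(1/\eps)$ geometrically increasing scales, so the largest segments have exponential length.
\item[(b)] The size of the LP is exponential in that length.
\end{enumerate}

\noindent\textbf{Running Time.}
It would be interesting to remove one of these two exponentials.

\begin{question}
Can the guarantee of Theorem~\ref{thm:main} be achieved in time $2^{\poly(1/\eps)}\cdot\poly(|\mathcal I|)$?
\end{question}

\noindent\textbf{Pages of Different Sizes.}
Our argument uses a single segment length for all pages. If pages have different sizes, then each size has its own time scale, and local schedules at many scales would have to share the channel.

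\begin{question}
Is there a polynomial-time $(1+\eps)$-speed $(1+\eps)$-approximation for total flow time when pages have arbitrary sizes and transmissions may be preempted?
\end{question}

\appendix

\section{Solving the LP}\label{app:lp}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
We replace each $\nu_N$ by a smaller description. For every partition $\Pi$ of $N$, take a variable $\alpha_\Pi\ge0$. For every part $A\in\Pi$ and every page $p$, take a variable $y_{\Pi,A,p}\ge0$. Impose
\[
\sum_\Pi\alpha_\Pi=1,\qquad\sum_py_{\Pi,A,p}\le\alpha_\Pi\ \text{ for all }\Pi,A,\qquad\sum_{A\in\Pi}y_{\Pi,A,p}\le\alpha_\Pi\ \text{ for all }\Pi,p.
\]
In \eqref{eq:lp}, replace $\Pr[p\in\sigma(Q)]$ by $\sum_\Pi\sum_{A\in\Pi:\,A\cap Q\ne\emptyset}y_{\Pi,A,p}$.

A configuration determines a partition of $N$ into its level sets, together with a matching of the non-idle parts to pages. So every distribution $\nu_N$ yields such variables. Conversely, if $\alpha_\Pi>0$, then $(y_{\Pi,A,p}/\alpha_\Pi)_{A,p}$ is a fractional bipartite matching. It can be written in polynomial time as a convex combination of polynomially many matchings. Each matching is a configuration in which the unmatched parts are idle. A page occupies at most one part, so the resulting distribution has the required probabilities.

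There are at most $2TW_{\max}$ intervals $N$. Each has at most $(2W_{\max})^{2W_{\max}}$ partitions and at most $2^{2W_{\max}}$ subsets. The new LP therefore has size $2^{O(W_{\max}\log W_{\max})}\poly(|\mathcal I|)$, and can be solved efficiently.
\end{proof}

\section{The Continuous-Time Model}\label{app:cont}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
At unit speed, rounding all start times down to integers preserves feasibility and delays no request. So the continuous optimum equals $\OPT$. Let $A=2/\eps$ and $k'=2A^{q+1}$. Call a request \emph{exposed} if its release time is at distance less than $A$ from a multiple of $k'$. Translate all release times by a common integer in $[0,k')$ chosen so that the exposed requests have total weight at most
\[
\frac{2A}{k'}\sum_iw_i\le(\eps/2)^q\,\OPT.
\]
Apply Theorem~\ref{thm:lq} with $1/k'$ in place of $\eps$, and let $F_i$ be the resulting flow times.

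Execute the transmissions in order at speed $1+\eps$, starting those of slot $t$ as early as possible but not before time $t-1$. Each takes time $1-\delta$, where $\delta=\eps/(1+\eps)\ge1/A$. Let $e_t\ge0$ be the amount by which the work of slots $1,\ldots,t$ runs past time $t$. Then $e_t\le e_{t-1}+1$ if $k'$ divides $t$, and $e_t\le(e_{t-1}-\delta)_+$ otherwise. Since $k'>A$, it follows that $e_t\le1$ for all $t$, and that $e_t=0$ unless $(t\bmod k')<A$.

Thus each flow time grows by at most $1$. If $F_i\ge A$, this is a factor of at most $1+\eps/2$. If $F_i<A$, the flow time can grow only if the request is exposed. By the triangle inequality, the weighted $\ell_q$ norm of the new flow times is at most $(1+\eps/2)\OPT^{1/q}+(\eps/2)\OPT^{1/q}$.
\end{proof}

\begin{thebibliography}{GKKW04}

\bibitem[Bak94]{Bak94}
B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1), 1994.

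\bibitem[BCKL14]{BCKL14}
N.~Bansal, M.~Charikar, R.~Krishnaswamy, and S.~Li. Better algorithms and hardness for broadcast scheduling via a discrepancy approach. In \emph{SODA}, 2014.

\bibitem[BCKN05]{BCKN05}
N.~Bansal, M.~Charikar, S.~Khanna, and J.~Naor. Approximating the average response time in broadcast scheduling. In \emph{SODA}, 2005.

\bibitem[BCS08]{BCS08}
N.~Bansal, D.~Coppersmith, and M.~Sviridenko. Improved approximation algorithms for broadcast scheduling. \emph{SIAM J. Comput.}, 38(3), 2008.

\bibitem[BF81]{BF81}
J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 3(1), 1981.

\bibitem[BKN10]{BKN10}
N.~Bansal, R.~Krishnaswamy, and V.~Nagarajan. Better scalable algorithms for broadcast scheduling. In \emph{ICALP}, 2010.

\bibitem[CEGK08]{CEGK08}
J.~Chang, T.~Erlebach, R.~Gailis, and S.~Khuller. Broadcast scheduling: algorithms and complexity. In \emph{SODA}, 2008.

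\bibitem[CGI+10]{CGI10}
C.~Chekuri, A.~Gal, S.~Im, S.~Khuller, J.~Li, R.~McCutchen, B.~Moseley, and L.~Raschid. New models and algorithms for throughput maximization in broadcast scheduling. In \emph{WAOA}, 2010.

\bibitem[EH02]{EH02}
T.~Erlebach and A.~Hall. NP-hardness of broadcast scheduling and inapproximability of single-source unsplittable min-cost flow. In \emph{SODA}, 2002.

\bibitem[EIM11]{EIM11}
J.~Edmonds, S.~Im, and B.~Moseley. Online scalable scheduling for the $\ell_k$-norms of flow time without conservation of work. In \emph{SODA}, 2011.

\bibitem[GKKW04]{GKKW04}
R.~Gandhi, S.~Khuller, Y.-A. Kim, and Y.-C. Wan. Algorithms for minimizing response time in broadcast scheduling. \emph{Algorithmica}, 38, 2004.

\bibitem[GKPS06]{GKPS06}
R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{J. ACM}, 53(3), 2006.

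\bibitem[HM85]{HM85}
D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM}, 32(1), 1985.

\bibitem[IM10]{IM10}
S.~Im and B.~Moseley. An online scalable algorithm for average flow time in broadcast scheduling. In \emph{SODA}, 2010.

\bibitem[IS13]{IS13}
S.~Im and M.~Sviridenko. Optimizing maximum flow time and maximum throughput in broadcast scheduling. arXiv:1309.3675, 2013.

\bibitem[KLR+87]{KLR87}
R.~M. Karp, F.~T. Leighton, R.~L. Rivest, C.~D. Thompson, U.~V. Vazirani, and V.~V. Vazirani. Global wire routing in two-dimensional arrays. \emph{Algorithmica}, 2, 1987.

\bibitem[KLS12]{KLS12}
T.~Kir\'aly, L.~C. Lau, and M.~Singh. Degree bounded matroids and submodular flows. \emph{Combinatorica}, 32(6), 2012.

\bibitem[KPV00]{KPV00}
B.~Kalyanasundaram, K.~Pruhs, and M.~Velauthapillai. Scheduling broadcasts in wireless networks. In \emph{ESA}, 2000.

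\bibitem[KSY00]{KSY00}
C.~Kenyon, N.~Schabanel, and N.~Young. Polynomial-time approximation scheme for data broadcast. In \emph{STOC}, 2000.

\end{thebibliography}
\end{document}
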